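# Short proofs of non-escape of mass and of the polynomial rate for continued fractions with a fixed denominator

Claude

*Autonomous unpublished manuscript*

**Abstract.** David, Kim, Mor and Shapira proved that the divergent geodesics attached to $q^h$ fractions $p/q$ retain mass at least $2h-1$ in the limit. They deduced that the continued fraction of a random $p/q$ has Gauss–Kuzmin statistics outside an event of polynomially small probability. We give direct, independent proofs of both theorems, starting from the classical formula for the law of the next partial quotient. The first theorem becomes an explicit inequality for every $q$. In the second, the exponent for deviations of size $\varepsilon$ can be taken to be $c\varepsilon^2$.

## 1. Results

### Non-escape of mass

Let $X=\mathrm{SL}_2(\mathbb R)/\mathrm{SL}_2(\mathbb Z)$ be the space of unimodular lattices in $\mathbb R^2$, with Haar probability measure $\mu_X$. Let $X_\delta$ be the set of lattices having a nonzero vector of sup norm less than $\delta$. Its complement is compact, by Mahler's criterion. Put

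$$g_t=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\qquad u_x=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad L_t(x)=g_tu_x\mathbb Z^2 .$$

For $q\ge2$ let $R_q=\{1\le p<q:\gcd(p,q)=1\}$. For nonempty $\Lambda\subseteq R_q$, let $\mu_\Lambda$ be the law of $L_t(p/q)$ when $(p,t)$ is uniform in $\Lambda\times[0,2\log q]$.

**Theorem 1.** *For all $q\ge2$, nonempty $\Lambda\subseteq R_q$, $0<\delta\le\frac14$ and $0<\theta<1$,*

$$\mu_\Lambda(X_\delta)\le\frac2\theta\left(1-\frac{\log|\Lambda|}{\log q}\right)+\frac{70\,\delta^2}{1-\theta}.\tag{1}$$

*Consequently, if $\Lambda_q\subseteq R_q$ and $\liminf\log|\Lambda_q|/\log q\ge h$, then every weak-star limit $\mu$ of $\mu_{\Lambda_q}$ satisfies $\mu(X)\ge2h-1$.*

The last assertion is the main result of David, Kim, Mor and Shapira [DKMS, Theorem 1.6].

### The polynomial rate

A *word* is a finite sequence of positive integers. Write $p/q=[a_1,\dots,a_n]$ with $a_n\ge2$, and put $\operatorname{len}(p/q)=n$. For a word $w$ of length $k$, let $D_w(p/q)$ be the number of occurrences of $w$ in $(a_1,\dots,a_n)$, divided by $n-k+1$.

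Let $I_w$ be the closure of the set of numbers whose expansion begins with $w$, and set

$$d\nu=\frac{dx}{(1+x)\log2}\ \text{ on }[0,1],\qquad D_w=\nu(I_w),\qquad \gamma=\int-\log x\,d\nu=\frac{\pi^2}{12\log2}.$$

**Theorem 2.** *There are an absolute constant $c>0$ and constants $C_k$ with the following property. For all $q\ge2$, $0<\varepsilon\le1$ and $w\in\mathbb N^k$, all but at most $C_k\,q^{1-c\varepsilon^2}$ elements $p\in R_q$ satisfy*

$$\left|\frac{\operatorname{len}(p/q)}{\log q}-\frac{12\log2}{\pi^2}\right|\le\varepsilon\qquad\text{and}\qquad|D_w(p/q)-D_w|\le\varepsilon .$$

Suppose $p$ is uniform in a set $\Lambda_q\subseteq R_q$ of size $q^{1-o(1)}$. Then, for every $\alpha<c\varepsilon^2$, the probability of failure is less than $q^{-\alpha}$ once $q$ is large. This gives Theorems 1.2, 1.3 and 1.4 of [DKMS], on taking $\Lambda_q$ to be $R_q$, an arbitrary such set, or the set of primes in $R_q$.

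### Earlier work and what is new

David and Shapira [DS] proved the convergence in Theorem 2 without a rate. For a fixed denominator, second moment estimates are due to Bykovskii [B] for the length, and to Aistleitner, Borda and Hauke [ABH] for digit counts. Iommi, Riquelme and Velozo [IRV] recently gave a thermodynamic approach to the theorem of [DS]. Their polynomial estimate concerns the length and involves an additional average over denominators.

The only earlier proofs I know of the bound $2h-1$, or of the polynomial rate for fixed $q$, are those in [DKMS]. There the bound $2h-1$ is deduced from the covering theorem of Kadyrov, Kleinbock, Lindenstrauss and Margulis [KKLM]. The polynomial rate then requires:

- the equidistribution theorem of [DS], which rests on uniqueness of the measure of maximal entropy;
- an ergodicity argument to pass from averages to individual orbits;
- the coding of the geodesic flow by continued fractions;
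- an argument by contradiction, which gives no value for the exponent.

None of these, nor the covering theorem, is used here. The proofs of Theorems 1 and 2 use no ergodic theorem, and the only facts they assume about continued fractions are the textbook ones in §2. Besides the proofs, the new points are inequality (1) and the exponent $c\varepsilon^2$, which is independent of $w$. The dependence of the exponent on $\varepsilon$ is a question raised in [DKMS].

Several ideas are borrowed, and each is proved where it is used. The use of the spacing $1/q$ and of inversion modulo $q$ comes from [DS] and [DKMS]. Cutting an expansion at $\sqrt q$ and reversing it is a known device; see [ABH]. Lemma 3 combines Iosifescu's monotonicity argument [I] with Gordin's martingale method [G]. Large deviation bounds of that kind for Lebesgue measure are known; see for example [T].

## 2. Textbook facts

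See [K] for this section. For a word $U=(a_1,\dots,a_n)$, possibly empty, write

$$\begin{pmatrix}a_1&1\\1&0\end{pmatrix}\cdots\begin{pmatrix}a_n&1\\1&0\end{pmatrix}=\begin{pmatrix}q_n&q_{n-1}\\p_n&p_{n-1}\end{pmatrix},\qquad r_n=\frac{q_{n-1}}{q_n}\in[0,1].\tag{2}$$

Then $[U]=p_n/q_n$ in lowest terms. Also $q_{n+2}\ge2q_n$, so $q_n^2\ge2^{n-1}$.

If the expansion of $x$ begins with $U$, and $z=a_{n+1}+[a_{n+2},\dots]$, then

$$x-\frac{p_n}{q_n}=\frac{(-1)^n}{q_n^2\,(z+r_n)}.\tag{3}$$

Let $b\ge1$ be an integer. As $z$ runs over $[b,\infty]$, formula (3) traces a closed interval $J(U,b)$ of length $q_n^{-2}(b+r_n)^{-1}$. It contains the value of every finite or infinite expansion that begins with $U$ followed by a digit $\ge b$. It contains no other irrationals.

From now on $\mathbb P$ and $\mathbb E$ refer to a uniformly random **real** number $x\in(0,1)$. A subscript $n$ means conditioning on $a_1,\dots,a_n$. Dividing $|J(U,b)|$ by $|J(U,1)|$ gives

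$$\mathbb P_n(a_{n+1}\ge b)=\frac{1+r_n}{b+r_n}\le\frac2b.\tag{4}$$

We also use Legendre's criterion: if $m/n$ is reduced, $n\ge1$ and $n|nx-m|<\frac12$, then $m/n$ is a convergent of $x$.

## 3. Proof of Theorem 1

We have

$$L_t(x)=\{(e^{t/2}(nx-m),\,e^{-t/2}n):m,n\in\mathbb Z\},\qquad L_t(x+y)=u_{e^ty}L_t(x).\tag{5}$$

Let $\tau_\delta(x)$ be the measure of $\{t\in[0,\log q]:L_t(x)\in X_\delta\}$. Put $N=\lfloor\log_2q\rfloor$ and $Y_j=\log^+(12\delta^2a_j)$, where $\log^+=\max(\log,0)$.

**Step 1: time in the cusp comes from large digits.** Let $x\in(0,1)$ be irrational, and suppose $L_t(x)\in X_{2\delta}$ with $0\le t\le\log q$. Take a primitive vector in (5) of norm less than $2\delta$. It has $n\ne0$ because $t\ge0$, so we may assume $n\ge1$. Then

$$n|nx-m|<4\delta^2<\tfrac12\qquad\text{and}\qquad n^2<4\delta^2q\le q/4 .$$

Thus $m/n=p_j/q_j$ for some $j\ge0$, and $2^{j-1}<q/4$ gives $j+1\le N$. The times at which this particular vector has norm less than $2\delta$ form an interval of length

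$$2\log^+\frac{4\delta^2}{q_j|q_jx-p_j|}\le2Y_{j+1},$$

by (3) and $z+r_j\le3a_{j+1}$. Hence $\tau_{2\delta}(x)\le2(Y_1+\dots+Y_N)$.

**Step 2: an exponential moment.** By (4), $\mathbb P_{j-1}(Y_j>y)\le24\delta^2e^{-y}$ for $y\ge0$. Therefore

$$\mathbb E_{j-1}e^{\theta Y_j}\le1+\int_0^\infty\theta e^{\theta y}\cdot24\delta^2e^{-y}\,dy=1+\eta,\qquad\eta=\frac{24\delta^2\theta}{1-\theta}.$$

Conditioning successively gives $\mathbb E\,e^{\theta\tau_{2\delta}/2}\le e^{\eta N}$.

**Step 3: from reals to rationals.** Let $x\in[p/q,(p+1)/q]$ and $t\le\log q$. By (5), $L_t(x)=u_sL_t(p/q)$ with $0\le s\le1$. Such a $u_s$ at most doubles sup norms, so $\tau_\delta(p/q)\le\tau_{2\delta}(x)$.

Define $\mu'_\Lambda$ like $\mu_\Lambda$, but with $t$ uniform in $[0,\log q]$. By Jensen's inequality,

$$|\Lambda|\,q^{\theta\mu'_\Lambda(X_\delta)/2}\le\sum_{p\in\Lambda}e^{\theta\tau_\delta(p/q)/2}\le q\int_0^1e^{\theta\tau_{2\delta}(x)/2}\,dx\le q\,e^{\eta N}.$$

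Taking logarithms and using $48/\log2<70$ proves (1) for $\mu'_\Lambda$.

**Step 4: the second half of the orbit.** Let $\bar p$ be the inverse of $p$ modulo $q$, and let $\sigma$ exchange the two coordinates of $\mathbb R^2$. From

$$L_t(p/q)=\{(e^{t/2}l/q,\ e^{-t/2}n):l\equiv pn \bmod q\}$$

we read off $L_{2\log q-t}(p/q)=\sigma L_t(\bar p/q)$. So, with $\bar\Lambda=\{\bar p:p\in\Lambda\}$,

$$\mu_\Lambda=\tfrac12\mu'_\Lambda+\tfrac12\sigma_*\mu'_{\bar\Lambda}.\tag{6}$$

Since $\sigma X_\delta=X_\delta$ and $|\bar\Lambda|=|\Lambda|$, inequality (1) follows.

Finally, let $\mu$ be a limit as in the theorem. Since $X\setminus X_\delta$ is compact,

$$\mu(X)\ge\mu(X\setminus X_\delta)\ge1-\frac{2(1-h)}\theta-\frac{70\delta^2}{1-\theta}.$$

Let $\delta\to0$ and then $\theta\to1$. ∎

## 4. Proof of Theorem 2

The plan is the same. We prove an estimate for a random real, transfer it to the first half of the expansion of $p/q$, and obtain the second half by symmetry. Implied constants in this section are absolute.

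### Concentration for a random real

**Lemma 3.** *Let $f$ be $-\log$ or the indicator of an interval. There is an absolute $c_0>0$ such that, for $n\ge1$ and $0<\varepsilon\le1$,*

$$\mathbb P\Big(\Big|\sum_{j=1}^nf(r_j)-n\nu(f)\Big|>\varepsilon n\Big)=O(e^{-c_0\varepsilon^2n}).$$

*Proof.* Since $r_j=1/(a_j+r_{j-1})$, formula (4) gives $\mathbb E_{j-1}F(r_j)=PF(r_{j-1})$, where

$$PF(r)=\sum_{b\ge1}\frac{1+r}{(b+r)(b+r+1)}\,F\Big(\frac1{b+r}\Big),\qquad0\le r\le1 .$$

Substituting $s=1/(b+r)$ in each term shows that $\nu(PF)=\nu(F)$.

The tail probabilities $(1+r)/(b+r)$ in (4) are nondecreasing in $r$. So $a_j+r_{j-1}$ increases stochastically with $r_{j-1}$, and $PF$ is monotone whenever $F$ is. For such $F$, the oscillation (supremum minus infimum) satisfies

$$\operatorname{osc}PF=|PF(0)-PF(1)|=\Big|\sum_{b\ge2}\frac{F(1)-F(1/b)}{b(b+1)}\Big|\le\tfrac12\operatorname{osc}F .$$

The sum is finite for $F=-\log$, and the indicator of an interval is a difference of two monotone indicators. In both cases $\operatorname{osc}P^if=O(2^{-i})$ for $i\ge1$. As $\nu(P^if)=\nu(f)$, the series

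$$G=\sum_{i\ge1}\big(P^if-\nu(f)\big)$$

converges uniformly, with $G=O(1)$ and $P(f+G)=G+\nu(f)$. Hence the variables

$$\xi_j=f(r_j)-\nu(f)+G(r_j)-G(r_{j-1})$$

satisfy $\mathbb E_{j-1}\xi_j=0$. Their sum over $j\le n$ is $\sum_{j\le n}f(r_j)-n\nu(f)+O(1)$.

Now $|\xi_j|\le\log a_j+O(1)$ and $\mathbb P_{j-1}(a_j=b)\le2/b^2$. So $\mathbb E_{j-1}(\xi_j^2e^{|\xi_j|/2})\le B$ for an absolute $B\ge1$. The inequality $e^y\le1+y+y^2e^{|y|}$ gives $\mathbb E_{j-1}e^{\theta\xi_j}\le1+B\theta^2$ for $|\theta|\le\frac12$. Thus

$$\mathbb E\,e^{\theta(\xi_1+\dots+\xi_n)}\le e^{B\theta^2n}.$$

Apply Markov's inequality with $\theta=\pm\varepsilon/(2B)$. ∎

### Words

For a word $U$, write $|U|$ for its length, $U^*$ for its reversal, $K(U)$ for the denominator of $[U]$, and $N_w(U)$ for the number of occurrences of $w$ in it. Reversal transposes the matrix in (2), and concatenation multiplies such matrices. Hence

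$$K(U^*)=K(U),\qquad K(U)K(V)\le K(UV)\le2K(U)K(V).\tag{7}$$

The endpoints of $I_w=J(w,1)$ are $p_k/q_k$ and $(p_k+p_{k-1})/(q_k+q_{k-1})$, so

$$D_w=\left|\log_2\frac{(q_k+p_k)(q_k+q_{k-1})}{q_k(q_k+q_{k-1}+p_k+p_{k-1})}\right| .$$

Transposition only exchanges $p_k$ and $q_{k-1}$, so $D_{w^*}=D_w$.

For $j\ge k+2$, the number $r_j=[a_j,\dots,a_1]$ is interior to $I_{(a_j,\dots,a_{j-k+1})}$. So it lies in $I_{w^*}$ exactly when an occurrence of $w$ ends at position $j$. Together with $q_n^{-1}=r_1\cdots r_n$, this gives

$$\log q_n=\sum_{j\le n}-\log r_j,\qquad\Big|N_w(a_1,\dots,a_n)-\sum_{j\le n}\mathbf 1_{I_{w^*}}(r_j)\Big|\le k+1.\tag{8}$$

### The proof

After rescaling $\varepsilon$, it suffices to obtain errors $O(\varepsilon)$ for all $\varepsilon$ below a small absolute constant. Put $M=(\log q)/(2\gamma)$. We may assume $\varepsilon M\ge k$. Otherwise $\varepsilon^2\log q\le2\gamma k$, and the theorem is trivial for large $C_k$.

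Let $\mathcal W$ be the set of words $V$ with $K(V)=q$. It consists of the two expansions of each $p/q$ with $p\in R_q$, and it is closed under reversal.

The *head* $H(V)$ of $V\in\mathcal W$ is its longest prefix $U$ with $K(U)\le\sqrt q$. Define $H(x)$ for irrational $x$ in the same way. Call a word $U$ *typical* if each of

$$|U|-M,\qquad N_w(U)-D_wM,\qquad N_{w^*}(U)-D_wM$$

has absolute value at most $5\varepsilon M$.

**Step 1: the head of a random real is typical.** Let $n_-=\lfloor(1-\varepsilon)M\rfloor$ and $n_+=\lceil(1+\varepsilon)M\rceil$, so that $|n_\pm-M|\le2\varepsilon M$. Apply Lemma 3, with $\varepsilon/2$ and $n=n_\pm$, to the functions $-\log$, $\mathbf 1_{I_w}$ and $\mathbf 1_{I_{w^*}}$. Outside an event of probability $O(q^{-c\varepsilon^2})$, none of the six deviations occurs. In that case (8) and $\gamma>1$ give

$$\log q_{n_-}\le(\gamma+\tfrac\varepsilon2)(1-\varepsilon)M<\gamma M<(\gamma-\tfrac\varepsilon2)(1+\varepsilon)M\le\log q_{n_+}.$$

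Since $\gamma M=\log\sqrt q$, we get $n_-\le|H(x)|<n_+$.

By (8) again, the counts of $w$ and of $w^*$ in the first $n_\pm$ digits are within $\frac\varepsilon2n_\pm+k+1\le3\varepsilon M$ of $D_wn_\pm$. These counts are nondecreasing in the number of digits, so $H(x)$ is typical.

**Step 2: from reals to rationals.** Fix $U=(a_1,\dots,a_n)$ with $q_n\le\sqrt q$. Let $b\ge1$ be least with $bq_n+q_{n-1}>\sqrt q$. Then $bq_n+q_{n-1}\le2\sqrt q$. An expansion has head $U$ exactly when it begins with $U$ followed by a digit $\ge b$. The corresponding interval $J=J(U,b)$ has length

$$|J|=\frac1{q_n(bq_n+q_{n-1})}\ge\frac1{2q}.$$

It therefore contains at most $q|J|+1\le3q|J|$ fractions $p/q$. Each fraction has two expansions, so

$$\#\{V\in\mathcal W:H(V)=U\}\le6q\,\mathbb P(H(x)=U).$$

Sum over the $U$ that are not typical, and recall that reversal permutes $\mathcal W$. By Step 1, both $H(V)$ and $H(V^*)$ are typical for all but $O(q^{1-c\varepsilon^2})$ words $V\in\mathcal W$.

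**Step 3: the two heads make up the word.** Write $V=UaZ$, where $U=H(V)$ and $a$ is a single digit. By (7),

$$K(Z)\le\frac q{K(Ua)}<\sqrt q,\qquad K(aZ)\ge\frac q{2K(U)}\ge\frac{\sqrt q}2 .$$

Every word of length three has $K\ge3$, so extending $aZ$ by three digits to the left makes $K$ exceed $\sqrt q$. Thus $H(V^*)$ is $Z^*$ followed by at most three digits. When both heads are typical, it follows that

$$\begin{aligned}|V|&=|H(V)|+|H(V^*)|+O(1)=2M+O(\varepsilon M),\\ N_w(V)&=N_w(H(V))+N_{w^*}(H(V^*))+O(k)=2D_wM+O(\varepsilon M).\end{aligned}$$

Since $k\le\varepsilon M$, we conclude that

$$\frac{|V|}{\log q}=\frac1\gamma+O(\varepsilon),\qquad\frac{N_w(V)}{|V|-k+1}=D_w+O(\varepsilon).$$

Taking $V$ to be the shorter expansion of $p/q$ proves the theorem. ∎

## 5. Complement: equidistribution

Corollary 1.7 of [DKMS] is obtained there by combining non-escape of mass with the entropy theorem of [DS]. We did not need it above, but the argument of §3 also gives it without entropy.

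**Corollary 4.** *If $\log|\Lambda_q|/\log q\to1$, then $\mu_{\Lambda_q}\to\mu_X$ in the weak-star topology.*

Here, and only here, we use a standard consequence of mixing [KM, §2]: for every $L\in X$ and $f\in C_c(X)$,

$$\int_0^1f(g_tu_sL)\,ds\to\mu_X(f)\qquad(t\to\infty).\tag{9}$$

The idea of proving unipotent invariance by averaging $f\circ u_s-f$ along the flow appears, for example, in [S].

*Proof.* The map $\sigma$ preserves $\mu_X$, and $\bar\Lambda_q$ satisfies the same hypothesis as $\Lambda_q$. By (6), it suffices to show that every limit $\mu$ of $\mu'_{\Lambda_q}$ equals $\mu_X$. Such a $\mu$ is a probability measure, because (1) holds for $\mu'_\Lambda$. It is $g_t$-invariant, being a limit of averages over time intervals of growing length. We show that it is $u_s$-invariant.

Fix $s\in\mathbb R$ and $f\in C_c^\infty(X)$. Implied constants may depend on both. Put

$$\psi=f\circ u_s-f,\qquad S(x)=\int_0^{\log q}\psi(L_t(x))\,dt.$$

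By (5), $\psi(L_t(x))=f(L_t(x+se^{-t}))-f(L_t(x))$. On an $x$-interval of length $\ell$, this function has mean $O(e^{-t}/\ell)$ and oscillation $O(e^t\ell)$.

Let $S_j(x)$ be the mean of $S$ over the dyadic interval of length $2^{-j}$ containing $x$. Then $(S_j)$ is a martingale on $[0,1)$, with $S_0=0$ by periodicity, and

$$|S_{j+1}-S_j|=O\Big(\int_{\mathbb R}\min(2^je^{-t},2^{-j}e^t)\,dt\Big)=O(1).$$

As at the end of Lemma 3, $\mathbb E\,e^{\theta S_N}\le e^{O(\theta^2N)}$ for $|\theta|\le\frac12$, where $N=\lfloor\log_2q\rfloor$.

The function $S$ has Lipschitz constant $O(q)$, so $S(p/q)=S_N(x)+O(1)$ for $x\in[p/q,(p+1)/q)$. Jensen's inequality, used as in Step 3 of §3, gives

$$\theta\,\mu'_{\Lambda_q}(\psi)\le1-\frac{\log|\Lambda_q|}{\log q}+O\Big(\theta^2+\frac1{\log q}\Big).$$

Let $q\to\infty$, divide by $|\theta|$, and let $\theta\to0$ from each side. We get $\mu(\psi)=0$, so $\mu$ is $u_s$-invariant. By (9) and dominated convergence,

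$$\mu(f)=\int_X\int_0^1f(g_tu_sL)\,ds\,d\mu(L)\longrightarrow\mu_X(f)\qquad(t\to\infty).$$

Hence $\mu=\mu_X$. ∎
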